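\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\p}{\partial}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\begin{document}
\title{Harmonic functions, algebraic hypersurfaces,\\ and abelian integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harmonic functions of $n$ variables with non-null gradient and algebraic level
sets, of any degree, are shown to be abelian integrals. For $n\leq4$ each of
them is a possibly degenerate elliptic integral with an algebraic upper limit.
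For larger $n$ the integral comes from a commutative algebraic group whose
dimension is bounded in terms of $n$ alone. The optimal bound is found for
integrals with at most logarithmic singularities.
\end{abstract}

\section{Introduction}
Let $V(x_1,\dots,x_n)$ be a holomorphic solution of
\begin{equation}\label{laplace}
\Delta V=\sum_{i=1}^n\frac{\p^2V}{\p x_i^2}=0
\end{equation}
on a domain $U\subset\C^n$. Dunajski \cite{D03} proposed to look for solutions
given implicitly by
\begin{equation}\label{ansatz}
Q(x,V)=0,
\end{equation}
where $Q$ is a polynomial in $x$ whose coefficients are unknown functions of
$V$. He carried this out when (\ref{ansatz}) is a central quadric, and his main
theorem gives
\begin{equation}\label{confocal}
V=\int\frac{\d H}{\sqrt{(H-\beta_1)\cdots(H-\beta_n)}},\qquad
\sum_{i=1}^n\frac{x_i^2}{H-\beta_i}=C.
\end{equation}
In $\R^3$ these are the isothermal quadrics of Lam\'e \cite{Lame}.

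The ansatz has been applied to many non-linear equations, where it often leads
to Painlev\'e transcendents \cite{DT02,FHZ12,DP21,HPK26}. In all this work $Q$
has degree two. For arbitrary degree, the closest earlier result known to us is
that of Schwarz \cite{Sch} for $n=2$: isothermal families of plane algebraic
curves come from algebraic, exponential or elliptic functions. In the plane $V$
is a sum of two functions of one variable, and the problem is one about addition
theorems. There is no such splitting when $n\geq3$.

In this paper we shall allow $Q$ to have any degree. It turns out that $V$ is
always an abelian integral. In three and four dimensions it is always the
elliptic integral which appears in (\ref{confocal}) for $n=3$, and only the
algebraic function $H$ changes.

We call $V$ {\em generic} if $|\d V|^2=\sum(\p_iV)^2$ is not identically zero,
as in \cite{D03}. We say that $V$ is {\em constant on algebraic hypersurfaces}
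if uncountably many of its level sets lie in algebraic hypersurfaces. Nothing is
assumed about their degrees, their singularities, or their dependence on the
level. A holomorphic map from $U$ to a variety is {\em algebraic} if its graph
lies in an algebraic variety of dimension $n$. All statements are local, and $U$
will be shrunk whenever convenient.

The results are stated in the next section (Theorems \ref{main} and
\ref{rank}). In Section 3 we write $V$ as a period, and use its monodromy to
show that its gradient is algebraic. In Section 4 reduction modulo primes
produces polyharmonic functions with the same level sets as $V$ (Proposition
\ref{poly}), and this settles the case $n\leq4$. In Section 5 their
singularities along null hypersurfaces give the optimal bound in higher
dimensions. Section 6 contains examples, and the Appendix a specialisation lemma.

\section{Hypersurface ansatz for the Laplace equation}
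\begin{theo}\label{main}
Let $V$ be a generic solution of {\em(\ref{laplace})} which is constant on
algebraic hypersurfaces. There exist a compact Riemann surface $B$, a
meromorphic differential $\omega$ on $B$, and an algebraic map $H:U\to B$ such
that
\begin{equation}\label{abelian}
V=\int^{H(x)}\omega .
\end{equation}
If $n\leq4$, there exist an algebraic function $H$ and constants
$\beta_1,\beta_2,\beta_3$, not necessarily distinct, such that
\begin{equation}\label{elliptic}
V=\int\frac{\d H}{\sqrt{(H-\beta_1)(H-\beta_2)(H-\beta_3)}}.
\end{equation}
\end{theo}
Conversely, every function (\ref{abelian}) has algebraic level sets.

To say which integrals can occur for larger $n$, define the {\em rank} of $V$ to
be the least dimension of a connected commutative algebraic group $A$ such that
$\d V=a^*\eta$ for some algebraic map $a:U\to A$ and some invariant one-form
$\eta$ on $A$. Formula (\ref{elliptic}) says that the rank is one.
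\begin{theo}\label{rank}
Let $V$ be as in Theorem {\em\ref{main}}, with $n\geq3$, and put
$k=\lfloor(n-1)/2\rfloor$. The rank of $V$ is at most $2k-1$. If $\omega$ has at
most simple poles, then the rank is at most $k$, and this bound is attained for
every $n$.
\end{theo}
The proofs occupy Sections 3--6.

\medskip\noindent{\bf Remarks}
\begin{enumerate}
\item For $n\leq4$ Theorem \ref{main} says that one of $V$, $\exp(cV)$ and
$\wp(V)$ is algebraic, for a suitable constant $c\neq0$ or a suitable lattice.
By Theorem \ref{rank} this fails for every $n\geq5$.
\item Every non-constant real harmonic function on a domain in $\R^n$ is
generic. In the complex case the assumption is needed, as any function of
$x_1+\sqrt{-1}x_2$ is harmonic and constant on hyperplanes.
\item Even for central quadrics, $H$ need not be the confocal parameter of
(\ref{confocal}). The function $V=x_1^2+x_2^2-2x_3^2$ is an example. It is
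missed in \cite{D03} because the integration with respect to $V$ in the proof
allows an arbitrary homogeneous function of $x$ of degree zero. It has the form
(\ref{elliptic}) with $\beta_i=0$ and $H=4/V^2$.
\item For $n\geq5$ one may ask whether $\omega$ can always be taken to be
$\d t/\sqrt{P(t)}$, with $P$ a polynomial of degree at most $n$. We do not prove
this. Nor do we know whether the bound $k$ holds for $n\geq5$ when $\omega$ has
poles of higher order.
\end{enumerate}
Adding dummy variables changes neither the assumptions nor the conclusions. In
Sections 3--5 we therefore take $n=2k+2$ with $k\geq1$, and $V$ is as in Theorem
\ref{main}.

\section{Periods and the gradient}
\begin{lem}\label{family}
Let $Y$ be a non-constant holomorphic function which is constant on algebraic
hypersurfaces. Then so is every analytic continuation of $Y$, and after
shrinking $U$ the following hold.
\begin{enumerate}
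\item[(a)] Each level set $Y=t$ lies in an irreducible hypersurface
$X_t=\{Q_t=0\}$ of a fixed degree, with $Q_t$ holomorphic in $t$. The
coefficients of $Q_{Y(x)}$ are rational expressions in $x$ and the derivatives
of $Y$. Every derivative of $Y$ restricts to a rational function on $X_t$.
\item[(b)] Suppose that through each point of $U$ there passes a branch of an
algebraic curve, transverse to the level set, on which $Y$ is algebraic. Then
$Y$ is algebraic.
\end{enumerate}
\end{lem}
{\bf Proof.} Form the matrix $M_d(x)=(Dx^\alpha)$. Here $x^\alpha$ runs over the
monomials of degree at most $d$, and $D$ over all products, including the empty
one, of the vector fields $(\p_iY)\p_j-(\p_jY)\p_i$. Where $\d Y\neq0$, its
kernel consists of the polynomials of degree at most $d$ which vanish on the
germ at $x$ of the level set. The set where the kernel is non-zero is analytic.
For some $d$ it contains uncountably many hypersurfaces, so it is all of $U$.
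This vanishing of minors persists under continuation.

Take the least such $d$. Shrink $U$ so that $\d Y\neq0$, the level sets are
connected, and $M_{d-1}$ has no kernel. The kernel of $M_d$ is then spanned by an
irreducible polynomial $Q_t$, $t=Y(x)$. We normalise one coefficient to be $1$,
and find the others by Cramer's rule. Differentiation gives
$\d_xQ+\dot Q\,\d Y=0$, where $\dot Q=\p Q/\p t$. As $Q_t$ is irreducible,
$\d_xQ$, and hence $\dot Q$, does not vanish identically on $X_t$. Repeated
differentiation proves (a).

For (b), choose finitely many points on one level set which determine $Q_t$.
Move them along the given curves, using $t=Y$ as the parameter. They are
algebraic functions of $t$, and they still determine $Q_t$ for nearby $t$. Thus
$Q_t$ is algebraic in $t$, and $Q_{Y(x)}(x)=0$ shows that $Y$ is algebraic.
\qed

We may assume that $|\d V|^2\neq0$ on $U$, and that $0$ is a value of $V$. By
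the Lemma, the restriction $\theta$ of $*\d V$ to $X_0$ is a rational
$(n-1)$-form. Let $X\subset X_0$ be a smooth Zariski open set on which $\theta$
is regular. The next formula is a solution of the Cauchy problem of the kind
studied by Leray \cite{Ler}.
\begin{lem}\label{period}
On some open subset of $U$ there is a continuous family of $(n-1)$-cycles
$\gamma(x)$ in $Z_x=\{y\in X:|x-y|^2\neq0\}$, and there is a constant $c\neq0$,
such that
\[
cV(x)=\int_{\gamma(x)}\frac{\theta(y)}{|x-y|^{2k}}.
\]
\end{lem}
{\bf Proof.} Work near a point of $X$ on the level set $V=0$. The hypersurface
is not null there, so the signed distance $\rho(x)$ to it is holomorphic. The
Morse lemma with parameters gives coordinates $z\in\C^{n-1}$ on $X$, depending on
$x$, in which
\[
|x-y|^2=\rho(x)^2+z\cdot z,\qquad \theta=h(x,z)\,\d z_1\wedge\dots\wedge\d z_{n-1}.
\]
For $x\in X$ they are orthonormal at $y=x$, so $h(x,0)=\pm\p V/\p\rho$. For
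$\rho\neq0$ let $\gamma(x)$ be the cycle $z=\rho\zeta\sigma$, where $\sigma$ lies
on the real unit sphere $S^{n-2}$ and $|\zeta-\sqrt{-1}|=1/2$. The integral
equals
\[
I(x)=\rho\oint\int_{S^{n-2}}\Big(\frac{\zeta^2}{1+\zeta^2}\Big)^k
h(x,\rho\zeta\sigma)\,\d\sigma\,\d\zeta .
\]
It is harmonic, because the kernel is harmonic in $x$ and the cycle can be kept
locally fixed. It extends holomorphically across $X$, where it vanishes. Its
normal derivative on $X$ is $h(x,0)\,\mathrm{vol}(S^{n-2})$ times
\[
\oint\Big(\frac{\zeta^2}{1+\zeta^2}\Big)^k\d\zeta
=\int_{\R}\Big[\Big(\frac{\zeta^2}{1+\zeta^2}\Big)^k-1\Big]\d\zeta<0 .
\]
So $I$ and a non-zero multiple of $V$ have the same Cauchy data, and they
coincide.
\qed

The varieties $Z_x$ form a topologically locally trivial family over a dense
Zariski open set $S\subset\C^n$ \cite{Ver}. Let $U$ be a ball in $S$. Then $V$
continues along all paths in $S$, and its branch $V^g$, $g\in\pi_1(S)$, is the
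integral over the transported cycle. After shrinking $S$ we have the following
two facts.
\begin{enumerate}
\item[(R)] By the regularity of the Gauss--Manin connection \cite[II.7]{De70},
the branches and their derivatives have moderate growth. If one of these
functions has finitely many determinations along a smooth subvariety of $S$,
then it is algebraic on that subvariety.
\item[(D)] The identity component of the Zariski closure of the monodromy group
on $H_{n-1}(Z_x,\C)$ has unipotent radical \cite[Corollaire 4.2.9(b)]{De71}.
So if a subgroup of finite index in $\pi_1(S)$ acts on a one-dimensional
subquotient of this space, it does so through a finite group.
\end{enumerate}
\begin{prop}\label{gradient}
The gradient of $V$ is algebraic. Formula {\em(\ref{abelian})} holds, and the
function field of $B$ can be taken inside $K=\C(x,\p_1V,\dots,\p_nV)$.
\end{prop}
{\bf Proof.} For the first assertion we may assume that $V$ is not algebraic.
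Let $T$ be the Zariski closure of the curve $t\mapsto[Q_t]$ in the projective
space of polynomials, and put
\[
\mathcal X=\{(x,[q])\in S\times T:\ q(x)=0,\ \d q(x)\neq0\}.
\]
Replace $T$ by a smooth dense Zariski open subset over which $\mathcal X\to T$ is
locally trivial with irreducible fibres. After shrinking $U$, the map
$x\mapsto(x,[Q_{V(x)}])$ is a section of $\mathcal X\to S$ over $U$. Thus
$\mathcal X\to S$ is dominant, and the image $\Gamma$ of $\pi_1(\mathcal X)$ has
finite index in $\pi_1(S)$.

Consider the fibre over $[Q_t]$, which is Zariski open in $X_t$. Loops in it fix
the germ $V$, since $V$ and all its derivatives are rational on $X_t$. By the
homotopy sequence these loops form a normal subgroup of $\Gamma$. They therefore
fix $V^g$ for each $g\in\Gamma$. By (R), $V^g$ is algebraic on every $X_t$.

Suppose that $\d V^g\wedge\d V\neq0$. Then $Y=V^g$ satisfies the hypothesis of
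Lemma \ref{family}(b), with curves chosen inside the $X_t$. So $V^g$ is
algebraic, and hence so is $V$, contrary to our assumption. It follows that
$V^g=f(V)$ for some $f$. For any function of $V$ we have
\begin{equation}\label{fV}
\Delta f(V)=f''(V)\,|\d V|^2 ,
\end{equation}
so here $f''=0$, and $\d V^g=\chi(g)\,\d V$. The character $\chi$ of $\Gamma$ is
a subquotient of $H_{n-1}(Z_x,\C)$, and by (D) it has finite order. By (R) the
gradient is algebraic.

Now $K$ is a finite extension of $\C(x)$, so it is closed under differentiation.
Let $F\subset K$ be the subfield of those elements which are functions of $V$.
It contains the coefficients of $Q_{V(x)}$, which are not all constant. Any two
elements of $F$ are functionally dependent algebraic functions, and so are
algebraically dependent. Hence $F$ is the function field of a compact Riemann
surface $B$, and the inclusion $F\subset K$ defines $H$. If $h\in F$ is not
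constant, then $\d V/\d h$ lies in $K$ and is a function of $V$. It therefore
lies in $F$, and $\omega=(\d V/\d h)\,\d h$ is the required differential.
\qed

\section{The Cartier operator and polyharmonic functions}
Take the generalised Jacobian of $B$ whose modulus is the polar divisor of
$\omega$. It is generated by the image of $B$, and its invariant one-forms pull
back bijectively to the differentials with poles bounded by the modulus
\cite[Chapter V]{Se88}. One of them corresponds to $\omega$. Divide by the
largest connected algebraic subgroup on which this form vanishes. We obtain a
group $A$, an invariant form $\eta$, and an algebraic map $a:U\to A$ with
$\d V=a^*\eta$, such that
\begin{enumerate}
\item[(M)] $\eta$ does not vanish on any non-trivial connected algebraic
subgroup of $A$.
\end{enumerate}
\begin{lem}\label{minimal}
Let $\d V=a^*\eta$, where $(A,\eta)$ satisfies {\em(M)} and the differences of
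the values of $a$ generate $A$. Then the rank of $V$ is $\dim A$.
\end{lem}
{\bf Proof.} Suppose that also $\d V=a'^*\eta'$ with $a':U\to A'$. Let $W$ be the
Zariski closure of the image of $(a,a')$, and let $G\subset A\times A'$ be the
connected algebraic subgroup generated by $W-W$. The invariant form $\eta-\eta'$
vanishes on $W$. It vanishes on $G$, because $G$ is dominated by a sum of copies
of $W-W$. By (M) the projection $G\to A'$ has finite kernel, while $G\to A$ is
onto. Thus $\dim A'\geq\dim A$.
\qed

Let $\PP$ be the space of functions $f$, modulo constants, such that $\d f$ is
the pull-back by $a$ of an invariant form on $A$. These are functions of $V$, and
$r=\dim\PP=\dim A$ is the rank.
\begin{prop}\label{poly}
Every $f\in\PP$ satisfies $\Delta^kf=0$.
\end{prop}
The proof rests on a congruence. After a linear change of variables we may write
$x=(u_0,\dots,u_k,v_0,\dots,v_k)$ and $\Delta=\sum\p_{u_i}\p_{v_i}$.
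\begin{lem}\label{congruence}
Let $\mathfrak p$ be a prime of a number field lying over $p>2k$. Let
$f=\sum f_\mu x^\mu$ be a power series over this field such that $\Delta^kf=0$
and $\d f$ is $\mathfrak p$-integral. Then the polynomial
\[
b=\sum_{0<|\nu|<p}p\,f_{p\nu}\,x^\nu
\]
is $\mathfrak p$-integral, and $\Delta^kb\equiv0\pmod{\mathfrak p}$.
\end{lem}
{\bf Proof.} All the $\mu_if_\mu$ are integral. So $f_\mu$ is integral unless $p$
divides $\mu$, and $b$ is integral. Replacing $f$ by
$\p^{p\alpha}f/(p\alpha)!$ preserves the hypotheses. By Lucas' congruence it
replaces the terms of $b$ of degree $2k$ by those of $\p^\alpha b/\alpha!$,
modulo $\mathfrak p$, provided $|\alpha|+2k<p$. It is therefore enough to show
that $\Delta^kb(0)\equiv0$.

Let $h_\sigma$ be the coefficient of $\prod(u_iv_i)^{\sigma_i}$ in $f$. Then
\begin{equation}\label{atzero}
\Delta^kb(0)=k!\sum_{|\gamma|=k}\gamma!\;p\,h_{p\gamma}.
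\end{equation}
In auxiliary variables $w_0,\dots,w_k$ consider the polynomial
\[
\Theta=\Big(\frac{\p}{\p w_1}\cdots\frac{\p}{\p w_k}\Big)^{p-1}
\Big[(w_1\cdots w_k)^{p-1}\,\frac{(w_0+\dots+w_k)^{kp}}{(kp)!}\Big].
\]
Only $kp-k$ derivatives are taken, so $\Theta$ is divisible by
$(w_0+\dots+w_k)^k$. With $w_i=\p_{u_i}\p_{v_i}$ it therefore annihilates $f$.
Evaluating at the origin gives
\begin{equation}\label{relation}
\sum_{|\sigma|=kp}c_\sigma h_\sigma=0,\qquad
c_\sigma=\sigma_0!\prod_{i=1}^k(\sigma_i+p-1)!\,.
\end{equation}
The $p$-adic valuation of $c_\sigma$ is
$\lfloor\sigma_0/p\rfloor+\sum_{i\geq1}\lceil\sigma_i/p\rceil$. This integer
exceeds $k-1$, so $p^k$ divides $c_\sigma$. Wilson's theorem gives
$c_{p\gamma}/p^k\equiv\gamma!\pmod p$. Multiply (\ref{relation}) by $p^{1-k}$ and
reduce. The terms in which $p$ does not divide $\sigma$ disappear, and what is
left is the sum in (\ref{atzero}).
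\qed

We shall combine this with a theorem of Bost \cite[Theorem 2.3]{Bost}. Let
$\mathfrak h$ be a Lie subalgebra of the Lie algebra of an algebraic group over a
number field. If its reduction modulo almost every prime is closed under $p$-th
powers, then $\mathfrak h$ is the Lie algebra of an algebraic subgroup.

\medskip\noindent
{\bf Proof of Proposition \ref{poly}.} Put the origin in $U$, at a point where
$a$ is given by a morphism from an \'etale neighbourhood. For an invariant form
$\xi$ on $A$, write $a^*\xi=\d f$, and let $\lambda_\alpha(\xi)$ be the
coefficient of $x^\alpha$ in $\Delta^kf$. It is an integer combination of Taylor
coefficients of $a^*\xi$. Let $\PP'$ be the common kernel of all the
$\lambda_\alpha$. It contains $\eta$, and it is already cut out by a finite set
$\Lambda$ of these functionals. We must show that its annihilator
$\mathfrak h\subset\mathrm{Lie}(A)$ is zero.

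The data $A,\eta,a$ are defined over a finitely generated ring $R\subset\C$,
which contains the Taylor coefficients of the pull-backs of a basis of invariant
forms. After inverting a minor, $\Lambda$ has the same rank under every
specialisation of $R$. By the Appendix there is a specialisation
$R\to\overline\Q$ which preserves (M). It also preserves $\dim\PP'$ and the
condition $\eta\in\PP'$. So we may assume that everything is defined over a
number field.

For almost all $\mathfrak p$ the data have good reduction, and the reduction of
$\PP'$ is cut out by $\Lambda$. The Cartier operator $\mathcal C$ acts on closed
one-forms, commutes with pull-backs, and preserves invariant forms. It satisfies
\begin{equation}\label{cartier}
(\mathcal C\xi)(D)^p=\xi(D^p)
\end{equation}
for invariant $\xi$ and invariant vector fields $D$; see \cite[\S7]{Katz}. Let
$\xi\in\PP'$ be integral, and let $a^*\xi=\d f$. The operator $\mathcal C$ sends
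$cx^\mu\d x_i/x_i$ to $c^{1/p}x^{\mu/p}\d x_i/x_i$ if $p$ divides $\mu$, and
discards the other terms of a closed form. Hence, in degrees less than $p-1$, the
form $a^*\mathcal C\xi$ is obtained from $\d b$ by taking the $p$-th root of each
coefficient. For large $p$, Lemma \ref{congruence} shows that all the functionals
in $\Lambda$ vanish on $\mathcal C\xi$.

The reduction of $\PP'$ is therefore stable under $\mathcal C$. By
(\ref{cartier}) the reduction of $\mathfrak h$ is closed under $p$-th powers.
Bost's theorem shows that $\mathfrak h$ is the Lie algebra of an algebraic
subgroup. As $\eta$ vanishes on it, (M) gives $\mathfrak h=0$.
\qed

\noindent
{\bf Proof of Theorem \ref{main} and of the bound $2k-1$.} Formula
(\ref{abelian}) is in Proposition \ref{gradient}. Iterating (\ref{fV}) gives
\[
\Delta^kf(V)=|\d V|^{2k}f^{(2k)}(V)+\sum_{j=2}^{2k-1}C_j(x)f^{(j)}(V),
\]
with $C_j$ independent of $f$. Restrict this to a curve transverse to the level
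sets. By Proposition \ref{poly}, the derivatives $f'$ of the elements of $\PP$
solve one linear ODE of order $2k-1$. Hence $r\leq2k-1$.

If $n\leq4$, then $k=1$ and $r=1$. So $A$ is $\G_a$, $\G_m$, or an elliptic
curve. In the first case $V$ is algebraic, and (\ref{elliptic}) holds with
$\beta_i=0$ and $H=4/V^2$. In the second case $\exp(cV)$ is algebraic for some
$c\neq0$, and we use
\[
\int\frac{\d H}{H\sqrt{H+c^2}}
=\frac1c\log\frac{\sqrt{H+c^2}-c}{\sqrt{H+c^2}+c}.
\]
In the third case we choose a model $y^2=(t-\beta_1)(t-\beta_2)(t-\beta_3)$ in
which $\eta=\d t/y$, and put $H=t\circ a$.
\qed

\section{Null hypersurfaces and the optimal bound}
\begin{prop}\label{sharp}
If $\omega$ has at most simple poles, then $r\leq k$.
\end{prop}
{\bf Proof.} We may assume $r\geq2$. Choose $\phi\in\PP$ independent of $V$. Then
$\Delta\phi=\phi''(V)|\d V|^2$ is a non-zero algebraic function.

\medskip\noindent{\em A singular hypersurface.}
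Let $e=0$ be a local equation of an irreducible hypersurface $E\subset\C\mathbb P^n$
at a general point. Continue $H$, $a$ and the elements of $\PP$ together to a
neighbourhood of this point. Each $f\in\PP$ is the integral of a differential on
$B$ whose poles are simple and lie among those of $\omega$. It therefore has a
convergent expansion
\[
f=\gamma_f\log e+\sum_{\mu\geq0}f^{[\mu]}e^\mu,\qquad \mu\in\tfrac1N\Z,
\]
where $\gamma_f$ is a constant and the $f^{[\mu]}$ are functions on $E$.
Moreover $\gamma_V=0$ implies $\gamma_f=0$. We call a term {\em fractional} if
$\mu\notin\Z$.

When $E$ is the hyperplane at infinity, each $\p_i$ is $e$ times a vector field
tangent to $E$. So every branch of $\Delta\phi$ is $O(e^2)$. The elementary
symmetric functions of these branches are thus rational, vanish at infinity, and
are not all zero. Hence some branch of $\Delta\phi$ is unbounded along a
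hypersurface $E\subset\C^n$. Fix this branch and this $E$.

Suppose that $\d V$ were single-valued around $E$. By Proposition \ref{gradient}
so would be $H$, and no fractional terms would occur. Then $\phi$ minus a
multiple of $V$ would be holomorphic, and $\Delta\phi$ would be bounded. So $V$
has a first fractional term $V^{[\mu]}e^\mu$. The coefficient of $e^{\mu-2}$ in
$\Delta V=0$ shows that $|\d e|^2=0$ on $E$.

\medskip\noindent{\em Transport equations.}
As $E$ is null, the method of characteristics allows us to choose $e$ with
$|\d e|^2=0$ identically. The flow of $\nabla e$ is then
$x\mapsto x+s\nabla e(x)$. Its orbits in $E$ are straight lines, which we call
generators. Choose coordinates $(e,s,z)$ with $\nabla e=\p_s$. Then
\[
\Delta=(2\p_s+\Delta e)\,\p_e+\Delta',\qquad
|\d f|^2=2\,\p_ef\,\p_sf+q(\p_sf,\p_zf),
\]
where $\Delta'$ contains no $e$-derivatives and $q$ is a quadratic form. On a
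generator $\Delta e=\p_sJ/J$, where $J=\det(1+s\,\mathrm{Hess}\,e)$ is the
Jacobian of the flow. It is a polynomial in $s$ with $J(0)=1$, and
$2\p_s+\Delta e=2J^{-1/2}\p_sJ^{1/2}$. Comparing leading coefficients in
$\Delta^kf=0$ and $\Delta V=0$ gives the following statements on a general
generator.
\begin{enumerate}
\item[(T1)] If a fractional term $f^{[\mu]}e^\mu$ of $f\in\PP$ is the first in
its class modulo $\Z$, then $J^{1/2}f^{[\mu]}$ is a polynomial in $s$ of degree
less than $k$.
\item[(T2)] If $V^{[\mu]}e^\mu$, $\mu>0$, is the first non-constant term of $V$ in
its class modulo $\Z$, then $J^{1/2}V^{[\mu]}$ is independent of $s$. (The term
$\gamma_V\log e$ belongs to the class of $0$.) If $\gamma_V\neq0$, then $J=1$.
\end{enumerate}

\noindent{\em First case: $H$ is not constant on $E$.}
Near a general point of $E$ every $f\in\PP$ is a holomorphic function of $V$, and
$\phi''(V^{[0]})\neq0$. If $V^{[\mu]}e^\mu$ is the first fractional term of $V$,
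then that of $f$ is $f'(V^{[0]})V^{[\mu]}e^\mu$. By (T1) and (T2),
$f'(V^{[0]})$ is a polynomial in $s$ of degree less than $k$. If $V^{[0]}$ varies
along the generator, this polynomial determines $f$, and so $r\leq k$.

Suppose instead that $\p_sV^{[0]}=0$. The product $\p_eV\,\p_sV$ is unbounded,
because $\Delta\phi$ is. This forces $\mu<1/2$. It also forces $J\neq1$, as
otherwise (T2) gives $\p_sV=O(e)$. The coefficient of $e^{2\mu}$ in $\phi$ is
\[
\phi'(V^{[0]})V^{[2\mu]}+\tfrac12\phi''(V^{[0]})(V^{[\mu]})^2 .
\]
By (T2) its product with $J^{1/2}$ is a constant plus a non-zero multiple of
$J^{-1/2}$. This is not a polynomial, which contradicts (T1).

\medskip\noindent{\em Second case: $H$ maps $E$ to a point of $B$.}
Choose a coordinate $\tau$ at this point such that $\omega$ is a constant
multiple of $\tau^{m-1}\d\tau$, where $m\geq0$. Write
\[
\log\tau=\kappa\log e+\log c+\sum_{\delta>0}l_\delta e^\delta,\qquad\kappa>0 .
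\]
Up to constants $V$ is $\tau^m$ if $m>0$, and $\log\tau$ if $m=0$. So (T2) shows
that $\p_sl_\delta=0$ for all $\delta<1$. It shows the same for the exponent
$\delta_0$ of the first fractional term of $\log\tau$, if there is one.

If $\p_sc=0$, then $\p_s\log\tau=O(e)$, and
\[
\Delta\phi=\big((\tau\p_\tau)^2\phi-m\,\tau\p_\tau\phi\big)\,|\d\log\tau|^2
\]
is bounded. Hence $c$ is not constant on a general generator.

Put $\psi_0=\log\tau$ and $\psi_j=\tau^j$ for $j\geq1$. The first fractional term
of $\psi_j$ is $\epsilon_jc^je^{\mu_j}$, where $\epsilon_j\neq0$ is independent of
$s$, and
\[
\mu_j=j\kappa\quad\mbox{if }j\kappa\notin\Z,\qquad
\mu_j=j\kappa+\delta_0\quad\mbox{if }j\kappa\in\Z .
\]
We put $\delta_0=\infty$ if $\log\tau$ has no fractional term. For
$f=\sum f_j\psi_j$ let $\mu(f)$ be the least $\mu_j$ with $f_j\neq0$.

We claim that $\mu(f)<\infty$ for every non-zero $f\in\PP$. If not, then
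$\delta_0=\infty$, and a loop around $E$ multiplies $\tau$ by
$\zeta=\exp(2\pi\sqrt{-1}\kappa)$ and fixes $\d f$. It multiplies $\d V$ by
$\zeta^m$, so $\zeta^m\neq1$. Let $\tilde a$ be the continuation of $a$ along the
loop. The map $a-\tilde a$ pulls back $\eta$ to $(1-\zeta^m)\d V$, and it pulls
back the invariant form defining $f$ to zero. Its image therefore lies in a coset
of a proper algebraic subgroup of $A$. The rank of $V$ is then less than
$\dim A$, which contradicts Lemma \ref{minimal}.

Choose a basis of $\PP$ adapted to the filtration by $\mu(f)$. The first
fractional coefficient of a basis element $f$ is
\[
\sum_{j:\ \mu_j=\mu(f)}f_j\,\epsilon_j\,c^j .
\]
The powers of $c$ are linearly independent functions of $s$, and different values
of $\mu(f)$ involve disjoint sets of powers. So these $r$ functions of $s$ are
linearly independent. By (T1) they lie in a space of dimension $k$, and
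$r\leq k$.
\qed

\section{Examples}
Take the solution (\ref{confocal}) with $n\geq3$, $C=1$ and distinct $\beta_i$.
The curve $y^2=\prod(t-\beta_i)$ has genus $k=\lfloor(n-1)/2\rfloor$, and
$\d t/y$ is holomorphic on it. The $\beta_i$ can be chosen so that its Jacobian
is simple \cite{Zar}. Condition (M) then holds for the Jacobian, and by Lemma
\ref{minimal} the rank is $k$. Together with Proposition \ref{sharp} this
completes the proof of Theorem \ref{rank}.

Now let $n=3$, and let $V_0$ be this solution with real $\beta_i$. It is the
potential of a charged conducting ellipsoid. For any rigid motions $R_j$ and
integers $m_j$ put
\[
V(x)=\sum_{j=1}^l m_jV_0(R_jx).
\]
By the addition theorem on the elliptic curve, $V$ has the form
(\ref{elliptic}), so all its equipotentials are algebraic. Such solutions depend
on arbitrarily many parameters, which is why Theorem \ref{main} does not specify
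$H$ further. Replacing the ellipsoid by a segment or by a point gives the
logarithmic and the algebraic cases.

On the other hand, $V_0+1/|x|$ has rank two, by Lemma \ref{minimal} applied to
the product of the elliptic curve with $\G_a$. Only countably many of its
equipotentials can therefore be algebraic.

\section*{Appendix. Specialisation to a number field}
Let $(A,\eta)$ satisfy (M) and be defined over a finitely generated ring
$R\subset\C$. We show that some homomorphism $R\to\overline\Q$ preserves (M). The
ring may be enlarged freely.

Write $A$ as an extension of an abelian variety $A_0$ by
$L=\G_m^t\times\G_a^u$. A minimal non-trivial connected subgroup of $A$ is $\G_a$,
$\G_m$, or an abelian variety. In the last case it is the image of a homomorphism
$A_0\to A$. So (M) says that $\varphi\mapsto\varphi^*\eta$ is injective on each of
\[
\Hom(\G_a,A),\qquad \Hom(\G_m,A)=\Z^t,\qquad \Hom(A_0,A).
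\]
On the first of these it is a Zariski open condition. The third is the kernel of
the map
\[
\mathrm{End}(A_0)\longrightarrow\mathrm{Ext}(A_0,L)
=\hat A_0^{\,t}\times H^1(A_0,\mathcal O)^u
\]
which pulls back the class of $A$. It is therefore enough to find a
specialisation which
\begin{enumerate}
\item[(i)] preserves the geometric endomorphism algebra of $A_0$,
\item[(ii)] is injective on a given finitely generated subgroup of $\hat A_0(R)$,
\item[(iii)] keeps given $\Q$-linearly independent elements
$g_1,\dots,g_l\in R$ independent.
\end{enumerate}

Let $z_1,\dots,z_m$ be a transcendence basis of the fraction field $F$ of $R$.
The fields $F_N=\Q(z_1^{N!},\dots,z_m^{N!})$ decrease, and their intersection is
$\Q$. The dimension of the space of $F_N$-linear relations among the $g_i$ is
eventually constant. Its reduced echelon basis is then independent of $N$, so it
has rational entries, and it must be empty. Fix $N$ for which the $g_i$ are
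independent over $F_N$.

Give the $z_j^{N!}$ rational values, and extend this to $R$. Outside a thin set
of values the degree $[F:F_N]$ is preserved, by Hilbert's irreducibility theorem,
and (iii) holds. Outside another thin set (ii) holds, by N\'eron's specialisation
theorem \cite[\S11.1]{Se97}. Outside a third, (i) holds by the theorem of Serre
and Noot \cite[\S10.6]{Se97}, \cite[Corollary 1.5]{Noot}. The last two theorems
are applied to the Weil restrictions from $F$ to $F_N$. A finite union of thin
sets does not exhaust $\Q^m$, so the required specialisation exists.

\end{document}
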